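# Finite type expansions of the unified quantum invariants of homology spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kricker and Spence proved that Ohtsuki's invariant $\lambda_n$ is of finite type of order $3n$. The $\lambda_n$ are the Taylor coefficients at $q=1$ of Habiro's unified invariant. For every simple Lie algebra, we determine all roots of unity at which the unified invariant has finite type Taylor coefficients. Besides $q=1$ there is exactly one case: $q=-1$ for $\mathfrak{so}_{2\ell+1}$, including $\mathfrak{sl}_2$. There the expansion is the LMO invariant evaluated in the Lie superalgebra $\mathfrak{osp}(1|2\ell)$. For $\mathfrak{sl}_2$ we deduce the optimal divisibility form of the Kricker–Spence theorem.

## 1. Introduction

Homology spheres are oriented and integral. Let $\mathcal F_m$ be the abelian group generated by the formal sums $\sum_{L'\subset L}(-1)^{\#L'}M_{L'}$, where $L$ is an algebraically split, $\pm1$-framed, $m$-component link in a homology sphere $M$. An invariant is *of finite type of order $\le m$* if its linear extension vanishes on $\mathcal F_{m+1}$.

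Put $(q)_k=\prod_{i=1}^k(1-q^i)$. Habiro [Ha] for $\mathfrak{sl}_2$, and Habiro and Lê [HL] for every simple Lie algebra $\mathfrak g$, constructed an invariant
$$J^{\mathfrak g}_M\in\widehat{\mathbb Z[q]}=\varprojlim\mathbb Z[q]/((q)_k)$$
whose values at roots of unity are the Witten–Reshetikhin–Turaev invariants. At each root of unity $\zeta$ it has a Taylor expansion
$$J^{\mathfrak g}_M=\sum_{n\ge0}c^{\mathfrak g}_{\zeta,n}(M)(q-\zeta)^n,\qquad c^{\mathfrak g}_{\zeta,n}(M)\in\mathbb Z[\zeta].$$

### Previously known results

* Ohtsuki's invariants [O1] are $\lambda_n=c^{\mathfrak{sl}_2}_{1,n}$ [Ha]. Kricker and Spence [KS] proved that $\lambda_n$ has order exactly $3n$, with the $\mathfrak{sl}_2$ weight system.
* Ohtsuki [O2] for $\mathfrak{sl}_2$, and Kuriya, Lê and Ohtsuki [KLO] for all $\mathfrak g$, recovered the perturbative invariant of rational homology spheres from the LMO invariant [LMO]. Together with [HL] this gives $J^{\mathfrak g}_M(e^h)=W_{\mathfrak g}(Z^{\rm LMO}(M))$. Hence every $c^{\mathfrak g}_{1,n}$ is of finite type.
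* Habiro [Ha, §12] proved that $q^6-1$ divides $J_M^{\mathfrak{sl}_2}-1$.

Thus $J^{\mathfrak{sl}_2}(\mathcal F_m)$ was known to be divisible by $(q^6-1)(q-1)^{\lceil m/3\rceil-1}$. To my knowledge, no finite type theorem was known at any $\zeta\neq1$. Habiro [Ha, §12.3] posed the problem of identifying even the first coefficient $c^{\mathfrak{sl}_2}_{-1,1}$.

### New results

**Theorem A.** *Let $\mathfrak g=\mathfrak{so}_{2\ell+1}$ with $\ell\ge1$, and let $\mathfrak s=\mathfrak{osp}(1|2\ell)$, with the invariant form specified in §3.1. For every homology sphere $M$,*
$$J^{\mathfrak g}_M(-e^h)=W_{\mathfrak s}\big(Z^{\rm LMO}(M)\big).$$
*The invariant $c^{\mathfrak g}_{-1,n}$ is of finite type of order exactly $3n$. Up to sign, its weight system is that of $\mathfrak s$.*

**Theorem B.** *Let $\mathfrak g$ be any simple Lie algebra and $\zeta$ any root of unity. The invariants $c^{\mathfrak g}_{\zeta,n}$, $n\geq0$, are all of finite type if and only if either $\zeta=1$, or $\zeta=-1$ and $\mathfrak g\cong\mathfrak{so}_{2\ell+1}$ for some $\ell\ge1$.*

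**Theorem C.** *Let $\mathfrak g=\mathfrak{sl}_2$, $m\ge1$, $n=\lceil m/3\rceil$, and*
$$D_n=(q^6-1)(q^2-1)^{n-1}.$$

1. *$D_n$ divides $J(x)$ in $\widehat{\mathbb Z[q]}$ for every $x\in\mathcal F_m$.*
2. *Let $z$ be a root of unity in any field, other than $z=-1$ in characteristic $3$. Then $J(x)/D_n$ is nonzero at $z$ for some $x\in\mathcal F_m$.*
3. *Let $z$ be an element of a commutative $\mathbb Z[1/3]$-algebra with $(z)_k=0$ for some $k$. Then $M\mapsto J_M(z)$ has order $<m$ if and only if $D_n(z)=0$.*
4. *An individual coefficient $c_{\zeta,k}$ is of finite type if and only if $\zeta=\pm1$, or $k=0$ and $\zeta^6=1$.*

The exception in part 2 really occurs (§6). Theorem A also solves Habiro's problem: $c^{\mathfrak{sl}_2}_{-1,1}$ is $-6$ times the Casson invariant.

Several ideas below come from earlier work. The correspondence between $\mathfrak{so}_{2\ell+1}$ and $\mathfrak{osp}(1|2\ell)$ is known for representations [RS] and for knot invariants [Cl]. The use of radial parts follows [KLO], and the Gauss sum estimate follows [O1, Le2]. Invariance under multiple twists was exploited by Lackenby [La] and Gilmer [Gi].

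## 2. Notation and quoted results

We have $\mathcal F_{m+1}\subset\mathcal F_m$, $\ \mathcal F_a\#\mathcal F_b\subset\mathcal F_{a+b}$, and $M-S^3\in\mathcal F_1$.

For a knot $K\subset M$ and $k\ge0$, let $M_k$ be the result of $-1/k$ surgery on $K$. This is surgery on $k$ parallel copies of $K$, each framed $-1$. Hence the forward differences in $k$ satisfy
$$\nabla^mM_k\in\mathcal F_m.\tag{1}$$
In particular, a complex-valued finite type invariant of $M_k$ is a polynomial in $k$.

Let $X\supset Y$ be the weight and root lattices of $\mathfrak g$, with $(\alpha,\alpha)=2$ for short roots. Write $\chi_V$ for the character of $V$, and $q^\mu$ for the point of the torus at which $e^\eta$ takes the value $q^{(\mu,\eta)}$. Put
$$Q(\mu)=\tfrac12(\mu,\mu+2\rho),\qquad \theta_\mu=q^{Q(\mu)},\qquad \delta=\sum_w{\rm sgn}(w)e^{w\rho},\qquad d_\mu=\frac{\delta(q^{\mu+\rho})}{\delta(q^\rho)}.$$

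**(F1) Link invariants** [Le2, §1]. The quantum invariant $R_L$ of a framed link is multilinear in the colours, and tensor products correspond to parallels. The unknot coloured by the simple module $V_\mu$ has value $d_\mu$. On a component coloured $V_\mu$, a positive framing twist multiplies $R_L$ by $\theta_\mu$, and a meridian coloured $V$ multiplies it by $\chi_V(q^{\mu+\rho})$. If all $\mu_j\in Y$, then $R_L(V_{\mu_1},\dots,V_{\mu_m})\prod d_{\mu_j}\in\mathbb Z[q^{\pm1}]$.

**(F2) Specialization** [HL, Theorem 1.1, Proposition 1.2, §8], [Le2, §§2–3]. Let $z$ be a root of unity whose order exceeds a bound depending only on $\mathfrak g$. Put $D=|X/Y|$ and $N=2D\,{\rm ord}(z)$. Specialize $q^{1/2D}$ to a primitive $N$-th root of unity with $q=z$.

For $\Lambda=X$ or $Y$, let $B=\Lambda\cap\{\sum k_i\omega_i:0\le k_i<N\}$, where the $\omega_i$ are the fundamental weights. This set represents $\Lambda/NX$. Put
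$$\Omega=\sum_{\mu\in B}d_\mu V_\mu,\qquad\langle L\rangle=R_L(\Omega,\dots,\Omega).$$
Let $U_a$ be the $a$-framed unknot. If $\langle U_{\pm1}\rangle\ne0$ and $M=S^3_L$ is a homology sphere, then
$$J_M(z)=\frac{\langle L\rangle}{\langle U_1\rangle^{\sigma_+}\langle U_{-1}\rangle^{\sigma_-}},$$
where $\sigma_\pm$ count the positive and negative eigenvalues of the linking matrix.

The nonvanishing holds for $\Lambda=X$ when ${\rm ord}(z)$ is even, and for $\Lambda=Y$ when it is odd. For $\mathfrak{sl}_2$ and $\Lambda=X$, the formula holds at every order $\ge3$ [Ha].

**(F3) Twisting.** At this specialization, $R_L$ is unchanged by changing a framing by $N$, or by inserting $N$ full twists in two parallel strands. Indeed, the contribution of each isotypic component of the two strands is a Laurent polynomial [Le2, §1.6], and a full twist multiplies it by a power of $q^{1/2D}$.

**(F4) Universality** [Le1]. The degree $n$ part of $Z^{\rm LMO}$ vanishes on $\mathcal F_{3n+1}$. For every trivalent graph $\Gamma$ with $2n$ vertices there is $x_\Gamma\in\mathcal F_{3n}$ with $Z^{\rm LMO}(x_\Gamma)=(-1)^n\Gamma+{}$higher degree terms.

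**(F5) Surgery formula** [BL], in the form of [KLO, §2.4]. Let $L$ be a $0$-framed algebraically split link, the closure of an $m$-component string link $T$. Let $Z$ be the Kontsevich integral and $\nu=Z(U_0)$. Put $\check Z(T)=\nu^{\otimes m}\Delta^{(m)}(\nu)Z(T)$. Its closure is $Z(L)$ with one $\nu$ inserted in each component. Let $\Upsilon$ be the diagrammatic Duflo map, that is, wheeling followed by symmetrization.

For $f\in\{\pm1\}^m$, let $I(T,f)$ be obtained by gluing $\prod_j\exp(-\frac{f_j}2\,{\rm strut}_j)$ to all legs of $\Upsilon^{-1}\check Z(T)$. If $M$ is surgery on $L$ with framings $f$, then
$$Z^{\rm LMO}(M)=I(T,f)\Big/\prod_jI(\downarrow,f_j).$$

Weight systems $W$ include a factor $h^{\deg}$. They are also defined for metrized Lie superalgebras [Va].

## 3. Proof of Theorem A

### 3.1. Link invariants at $q=-e^h$

For $\mathfrak g=\mathfrak{so}_{2\ell+1}$ we have $Y=\bigoplus\mathbb Z\varepsilon_i$, $\ (\varepsilon_i,\varepsilon_j)=2\delta_{ij}$, and $\rho=\sum(\ell-i+\frac12)\varepsilon_i$. Let $Y_+$ be the set of dominant weights in $Y$. The function $Q$ is **even** on $Y$, so
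$$\theta_\mu=(-q)^{Q(\mu)}\qquad(\mu\in Y).\tag{2}$$

The superalgebra $\mathfrak s$ has even positive roots $\varepsilon_i\pm\varepsilon_j$ $(i<j)$ and $2\varepsilon_i$, and odd positive roots $\varepsilon_i$. It has the same $\rho$ and Weyl group as $\mathfrak g$. We normalize its form by $(\varepsilon_i,\varepsilon_j)=2\delta_{ij}$.

We use the following facts [Ka, RS]. Finite-dimensional $\mathfrak s$-modules are completely reducible. For $\mu\in Y_+$ there is a simple module $V'_\mu$ with the same character as $V_\mu$, in which the weight $\sum a_i\varepsilon_i$ has parity $\sum a_i$. The Casimir element acts on it by $2Q(\mu)$. Tensor products of the $V'_\mu$ decompose exactly as those of the $V_\mu$ do.

**Lemma 1.** *For every framed link $L$ and all $\mu_j\in Y_+$,*
$$R_L(V_{\mu_1},\dots,V_{\mu_m})\big|_{q=-e^h}=W_{\mathfrak s;V'_{\mu_1},\dots,V'_{\mu_m}}(Z(L)).$$

*Proof.* Components with trivial colour can be deleted on both sides. Suppose first that all colours are $\varepsilon_1$. Let $\mathcal K_L(a,y)$ be the framed Kauffman polynomial in Dubrovnik form, with loop value $1+(a-a^{-1})/y$. Then $R_L=\mathcal K_L(q^{2\ell},q-q^{-1})$ [Tu], so the left side is $\mathcal K_L(e^{2\ell h},e^{-h}-e^h)$.

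By [LM1], replacing each chord of $Z(L)$ by $2t(\text{flip}-\text{cup-cap})$ and each resulting loop by $n$ gives $\mathcal K_L(e^{(n-1)t},e^t-e^{-t})$. This identity comes from $\mathfrak{so}_n$. It holds for all $n$, because each coefficient is polynomial in $n$.

The module $V'_{\varepsilon_1}$ has a supersymmetric form and superdimension $1-2\ell$. The Casimir two-tensor acts on its tensor square by $-2(\text{flip}-\text{cup-cap})$. The scalar is read off from the square of the odd highest weight vector, where the flip is $-1$ and the two-tensor is $(\varepsilon_1,\varepsilon_1)=2$. Taking $n=1-2\ell$ and $t=-h$ proves this case.

In general, let $|\mu|$ be the sum of the coordinates of $\mu$, and induct on $\sum_j\max(|\mu_j|-1,0)$. If $|\mu_j|\ge2$, choose $\kappa$ with $|\kappa|=|\mu_j|-1$ and $V_{\mu_j}\subset V_\kappa\otimes V_{\varepsilon_1}$. This tensor product is multiplicity free, and its highest weights $\eta$ lie among $\kappa$ and $\kappa\pm\varepsilon_i$. Writing $\kappa+\rho=\sum x_i\varepsilon_i$, the corresponding values of $Q(\eta)-Q(\kappa)$ are $0$ and $1\pm2x_i$. These are distinct for dominant $\eta$.

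Add $k$ framing twists to the $j$-th component, double it, and colour the two copies by $\kappa$ and $\varepsilon_1$. The lemma holds for this link by induction. By (2) and the cabling formula for $Z$ [LM2], each side equals $\sum_\eta e^{khQ(\eta)}$ times its value on $L$ with $j$-th colour $\eta$. Varying $k$ and inverting a Vandermonde matrix completes the induction. ∎

### 3.2. Reduction to the Cartan subalgebra

Use the form to identify $\mathfrak s$ and its Cartan subalgebra $\mathfrak t$ with their duals. Write $\Delta_{\mathfrak s}$ and $\Delta$ for their Laplacians, and $\bar u$ for the restriction of a function $u$ to $\mathfrak t$. For $f=\pm1$, define functionals on polynomials by
$$\mathcal E_f(u)=\big(e^{-f\Delta_{\mathfrak s}/2h}u\big)(0),\qquad E_f(u)=\big(e^{-f\Delta/2h}u\big)(0).$$
Let $\Pi=\prod_{i<j}(\varepsilon_i^2-\varepsilon_j^2)$. It is the product of the positive roots of type $D_\ell$, so it is harmonic.

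Under $W_{\mathfrak s}$, the map $\Upsilon$ becomes $\Upsilon_{\mathfrak s}={\rm sym}\circ j^{1/2}(\partial)$, where $j(y)={\rm Ber}\frac{\sinh({\rm ad}\,y/2)}{{\rm ad}\,y/2}$. Put ${\rm sch}_\mu(y)={\rm str}_{V'_\mu}e^y$. Kac's supercharacter formula [Ka] gives
$$\overline{j^{1/2}\,{\rm sch}_\mu}=\frac{\rm const}{\Pi}\sum_w\pm e^{w(\mu+\rho)},\qquad {\rm sdim}\,V'_\mu=\pm\frac{\Pi(\mu+\rho)}{\Pi(\rho)}\neq0.\tag{3}$$
Here the linear factors $2\varepsilon_i$ and $\varepsilon_i$ have cancelled.

**Lemma 2.** *We have $E_f(\Pi^2)\ne0$. For $P\in S(\mathfrak s)^{\mathfrak s}$,*
$${\rm str}_{V'_\mu}\Upsilon_{\mathfrak s}(P)=\bar P(\mu+\rho)\,{\rm sdim}\,V'_\mu,\qquad \mathcal E_f(P)=\frac{E_f(\Pi^2\bar P)}{E_f(\Pi^2)}.$$

*Proof.* For an invariant formal series $u$, Berezin's radial part formula [Be] reads
$$\overline{\Delta_{\mathfrak s}u}=\Big(\Delta+2\sum_{\alpha>0}(-1)^{{\rm parity}(\alpha)}\alpha^{-1}\partial_\alpha\Big)\bar u.$$
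The terms for $\varepsilon_i$ and $2\varepsilon_i$ cancel. Since $\Delta\Pi=0$, we obtain
$$\overline{\Delta_{\mathfrak s}u}=\Pi^{-1}\Delta(\Pi\bar u).\tag{4}$$

If $P$ is homogeneous of degree $k$, then $P(\partial)=({\rm ad}\,\Delta_{\mathfrak s})^k(P)/(2^kk!)$, and likewise on $\mathfrak t$. Hence (4) implies $\overline{P(\partial)u}=\Pi^{-1}\bar P(\partial)(\Pi\bar u)$. Now
$${\rm str}_{V'_\mu}\Upsilon_{\mathfrak s}(P)=\big(P(\partial)(j^{1/2}{\rm sch}_\mu)\big)(0),$$
so the first formula follows from (3).

Since $\Pi$ is harmonic and homogeneous, $\Pi(\partial)e^{t(y,y)}=(2t)^{\deg\Pi}\,\Pi(y)e^{t(y,y)}$. Testing on exponentials gives, for every polynomial $u$ on $\mathfrak t$,
$$\big(e^{t\Delta}(\Pi u)\big)(0)=(2t)^{\deg\Pi}\big(\Pi(\partial)e^{t\Delta}u\big)(0).$$
Take $u=\Pi\bar P$ and $t=-f/2h$. By (4), the right side is $(2t)^{\deg\Pi}\,(\Pi(\partial)\Pi)\,\mathcal E_f(P)$. The constant $\Pi(\partial)\Pi$ is positive, which proves the remaining assertions. ∎

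Present $M$ by $L$ and $f$ as in (F5). Let $O$ be the $0$-framed $m$-component unlink. For $\mu_j\in Y_+$ put
$$G_L(\mu_1,\dots,\mu_m)=R_L(V_{\mu_1},\dots,V_{\mu_m})\prod_jd_{\mu_j}\Big|_{q=-e^h}.$$
Let $E=\bigotimes_jE_{f_j}$, acting in the variables $\mu_j+\rho$.

**Proposition 3.** *The coefficient of $h^a$ in $G_L$ is a polynomial in the $\mu_j$ of degree at most $\frac32a+2m\deg\Pi$. Moreover $E(G_O)\ne0$, and*
$$W_{\mathfrak s}(Z^{\rm LMO}(M))=E(G_L)/E(G_O).$$

*Proof.* The linking matrix of $L$ is zero, so $\Upsilon^{-1}\check Z(T)$ contains no struts. A connected diagram with $t\ge1$ trivalent vertices has at most $t+2\le3t$ legs. Therefore the coefficient of $h^a$ in
$$H=W_{\mathfrak s}(\Upsilon^{-1}\check Z(T))\in S(\mathfrak s)^{\otimes m}[[h]]$$
has degree at most $\frac32a$. In particular, $\mathcal E=\bigotimes\mathcal E_{f_j}$ converges on $H$. Gluing struts corresponds to applying Laplacians, so $W_{\mathfrak s}(I(T,f))=\mathcal E(H)$.

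By complete reducibility we can project $H$ to an element $F\in(S(\mathfrak s)^{\mathfrak s})^{\otimes m}[[h]]$. The functionals $\mathcal E_{f_j}$ and ${\rm str}\circ\Upsilon_{\mathfrak s}$ are invariant, so they do not distinguish $H$ from $F$.

By Lemma 1, $\nu$ acts on $V'_\mu$ by $d_\mu/{\rm sdim}\,V'_\mu$. Take supertraces of $\check Z(T)$ and apply Lemmas 1 and 2 and formula (3). This gives
$$G_L=\bar F(\mu_1+\rho,\dots,\mu_m+\rho)\prod_j\frac{\Pi(\mu_j+\rho)^2}{\Pi(\rho)^2},$$
which proves the degree bound. Lemma 2 now yields
$$E(G_L)=W_{\mathfrak s}(I(T,f))\prod_j\frac{E_{f_j}(\Pi^2)}{\Pi(\rho)^2}.$$
Apply the same formula to each component of $O$. Since $I(\downarrow,f_j)$ has constant term $1$, we get $E(G_O)\ne0$. Dividing and using (F5) finishes the proof. ∎

### 3.3. Gauss sums at roots of order $2p$

Let $p$ be a large prime and $\xi$ a primitive $p$-th root of unity. Normalize the valuation $v$ on $\mathbb Q_p(\xi)$ by $v(\xi-1)=1$. We use (F2) with $z=-\xi$ and $\Lambda=Y$.

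The monoid $Y_+$ is free on the elements $\varepsilon_1+\dots+\varepsilon_i$. This identifies $Y_+^m$ with $\mathbb N^s$, where $s=\ell m$. The set $B^m$ becomes a box $0\le k_i<N_i$ with $N_i\in\{4p,8p\}$. Put $\Phi=\sum_jf_jQ(\mu_j)$ and $\pi=e^h-1$.

Consider series $G=\sum_{a\ge a_0}\pi^aP_a$, where the $P_a$ are polynomials on $\mathbb N^s$. Call $G$ *tame* if $a-\frac12\deg P_a\to\infty$ and all $P_a$ take values in a single ring $\mathbb Z[1/b]$. Put
$${\rm wt}\,G=\min_a\big(a-\tfrac12\deg P_a\big).$$
Weight is superadditive under products, and $E(G)\in\mathbb Q((\pi))$ has order at least ${\rm wt}\,G$. By Proposition 3 and (F1), both $G_L$ and $G_O$ are tame. For $p\nmid b$ define
$$A_p(G)=\sum_{B^m}\xi^\Phi\,G|_{\pi=\xi-1}\Big/\sum_{B^m}\xi^\Phi.$$
The denominator is a power of $2$ times a product of $s$ quadratic Gauss sums. Its valuation is $s(p-1)/2$.

**Lemma 4.** *Let $G$ be tame and $K>0$. There is $g\in\mathbb Q[\pi^{\pm1},(1+\pi)^{-1}]$ such that $E(G)=g+O(\pi^K)$ and $v\big(A_p(G)-g(\xi-1)\big)\ge K$ for almost all $p$.*

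*Proof.* We first show that
$$v(A_p(G))\ge{\rm wt}\,G.\tag{5}$$
Expand $\xi^\Phi=\sum_t\binom\Phi t(\xi-1)^t$. The polynomial $\binom\Phi tP_a$ is a $p$-integral combination of products $\prod_i\binom{k_i}{e_i}$ with $\sum e_i\le2t+\deg P_a$. The sum of such a product over the box is $\prod_i\binom{N_i}{e_i+1}$.

The $i$-th factor is divisible by $p$ when $e_i<p-1$. So in all cases its valuation is at least $(p-1-e_i)/2$. The corresponding term in the numerator of $A_p(G)$ therefore has valuation at least
$$a+t+\tfrac12\big(s(p-1)-2t-\deg P_a\big).$$
This proves (5).

Next, let $G'=\exp\big(h\sum_j(\eta_j,\mu_j+\rho)\big)$ with $\eta_j\in Y$. Then $E(G')=(1+\pi)^{-\sum f_j(\eta_j,\eta_j)/2}$. The identity
$$fQ(\mu)+(\eta,\mu+\rho)=fQ(\mu+f\eta)-\tfrac f2(\eta,\eta)$$
shows that $A_p(G')=E(G')|_{\pi=\xi-1}$. The same holds for every $\mathbb Q[\pi^{\pm1}]$-linear combination $G'$ of these exponentials.

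Such combinations are tame, and they approximate every tame series to arbitrarily high weight. It suffices to check this for the coordinate functions $n=(\varepsilon_i,\mu_j+\rho)$. The series $u=(1+\pi)^n-1$ has weight $\frac12$, and $n=\log(1+u)/\log(1+\pi)$. Truncating the expansions in $u$ and $\pi$ gives the approximation.

Now choose $G'$ with ${\rm wt}(G-G')\ge K$, put $g=E(G')$, and apply (5) to $G-G'$. ∎

*Proof of Theorem A.* Let $\tau(\pi)\in\mathbb Z[[\pi]]$ be the Taylor series $J_M(-1-\pi)$. At $\pi=\xi-1$ it converges $p$-adically to $J_M(-\xi)$. This is clear for polynomials in $q$, and it passes to the completion.

Since $E(G_O)\ne0$, Lemma 4 shows that $A_p(G_O)\ne0$ for almost all $p$. The numbers $\langle U_{\pm1}\rangle$ are complex conjugates, so both are nonzero. Then (F2) and (2) give
$$\tau(\xi-1)\,A_p(G_O)=A_p(G_L).$$

Fix $K$, and choose $g_L$ and $g_O$ by Lemma 4. For almost all $p$, the Laurent series $\tau g_O-g_L$ has $p$-integral coefficients, and its value at $\xi-1$ has valuation at least $K$. If this series is nonzero, its leading coefficient is a $p$-adic unit for almost all $p$. Hence it is $O(\pi^K)$.

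As $K$ is arbitrary, $\tau E(G_O)=E(G_L)$. Proposition 3 now gives the asserted identity.

Since $q+1=-h+O(h^2)$, (F4) shows that $c_{-1,n}$ has order at most $3n$, and that $c_{-1,n}(x_\Gamma)h^n=W_{\mathfrak s}(\Gamma)$. For the theta graph $\Theta$,
$$W_{\mathfrak s}(\Theta)={\rm sdim}(\mathfrak s)\cdot2Q(2\varepsilon_1)\,h=4\ell(4\ell^2-1)h\neq0.$$
Taking $\Gamma=\Theta^n$ shows that the order is exactly $3n$. ∎

## 4. Proof of Theorem B

Sufficiency follows from [KLO, HL] and Theorem A. For necessity we construct knots whose surgeries have explicit quantum invariants. In the next two lemmas, $\mathfrak g$ is arbitrary and we work at a specialization as in (F2), with $\Lambda$ chosen so that $\langle U_{\pm1}\rangle\ne0$.

**Lemma 5.** *Let $ab\equiv-1\pmod N$, and put $\Omega_a=\sum_{\kappa\in B}\theta_\kappa^ad_\kappa V_\kappa$. There is $C_a\ne0$ such that, for all dominant $\mu\in\Lambda$ with $d_\mu\ne0$,*
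$$\chi_{\Omega_a}(q^{\mu+\rho})=C_a\,\theta_\mu^{\,b}\,\frac{\delta(q^{b(\mu+\rho)})}{\delta(q^{\mu+\rho})}.$$

*Proof.* By Weyl's formula, the left side multiplied by $\delta(q^\rho)\delta(q^{\mu+\rho})$ equals
$$\sum_{w,w'}{\rm sgn}(ww')\sum_{\kappa\in\Lambda/NX}q^{aQ(\kappa)+(\kappa+\rho,\eta)},\qquad\eta=w\rho+w'(\mu+\rho)\in\Lambda.$$
The substitution $\kappa\mapsto\kappa+b\eta$ shows that the inner sum is $S_a\,q^{b(\eta,\eta)/2}$, where $S_a=\sum_\kappa q^{aQ(\kappa)}$. Also
$$\tfrac12(\eta,\eta)=(\rho,\rho)+Q(\mu)+(w\rho,w'(\mu+\rho)).$$
This gives the formula, with $C_a$ a nonzero multiple of $S_a$. The case $a=1$, $\mu=0$ computes $\langle U_1\rangle$, so $S_1\ne0$. Finally, $S_a$ is a Galois conjugate of $S_1$. ∎

**Lemma 6.** *Let $b>1$ be coprime to $N$, let $s\ge1$, and write $V_{(b-1)\rho}^{\otimes s}=\bigoplus_\kappa m_\kappa V_\kappa$. There are a knot $K$ in a homology sphere $M$ and a constant $C\ne0$ such that*
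$$J_{M_k}(z)=C\sum_\kappa m_\kappa d_\kappa\theta_\kappa^k\qquad(k\ge0).$$

*Proof.* Since $b$ is odd, all the weights $\kappa$ lie in $Y$. Choose $c$ with $c\equiv0\pmod N$ and $c\equiv1\pmod b$, and put $a=(c^2-1)/b$. Then $ab\equiv-1\pmod N$.

Start with an unknot $K$ of framing $-sb$, with $s$ meridians of framing $a$, and with $s$ split unknots of framing $b$. Pair each meridian with one split unknot, and insert $c$ full twists between them. Let $L$ consist of these $2s$ components.

The linking matrix of $L$ is a sum of blocks $\begin{pmatrix}a&c\\c&b\end{pmatrix}$ of determinant $-1$. So $M=S^3_L$ is a homology sphere. The inverse of each block has upper left entry $-b$, so the framing $-sb$ is the Seifert framing of $K$ in $M$.

By (F3) we may ignore the $c$ twists. The character of $V_{(b-1)\rho}$ is $\chi(x)=\delta(x^b)/\delta(x)$. Hence (F1) and Lemma 5 give, for dominant $\mu\in\Lambda$,
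$$\begin{aligned}R_{L\cup K}(\Omega,\dots,\Omega,V_\mu)&=\langle U_b\rangle^s\,\theta_\mu^{-sb}\,d_\mu\,\chi_{\Omega_a}(q^{\mu+\rho})^s\\&=C'd_\mu\,\chi(q^{\mu+\rho})^s\\&=C'\sum_\kappa m_\kappa d_\kappa\,\chi_{V_\mu}(q^{\kappa+\rho}).\end{aligned}$$
The second equality is trivial when $d_\mu=0$, and the third is the symmetry of the Hopf link. We have $C'\ne0$, because $\langle U_b\rangle=C_b\,\delta(q^{a\rho})/\delta(q^\rho)\ne0$.

To compute $J_{M_k}(z)$, colour $K$ by $\Omega_{-1}^k$ and divide by $\langle U_1\rangle^s\langle U_{-1}\rangle^{s+k}$. Lemma 5 with $(a,b)=(-1,1)$ gives $\chi_{\Omega_{-1}}(q^{\kappa+\rho})=\langle U_{-1}\rangle\theta_\kappa$ whenever $d_\kappa\ne0$. The lemma follows. ∎

*Proof of necessity.* Let $\zeta$ have order $r$, and suppose that every $c_{\zeta,n}$ is of finite type. Fix $b=1+2Dr$ and $s\ge1$. Let $p$ be a large prime, $\xi$ a primitive $p$-th root of unity, and $z=\zeta\xi$. Take $K\subset M$ from Lemma 6.

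Let $k$ tend to infinity through the powers of $p$ that are congruent to $1$ modulo $r$. By (1), each $c_{\zeta,n}(M_k)$ is a polynomial in $k$, so it converges $p$-adically to $c_{\zeta,n}(M)$. The series
$$J_{M_k}(z)=\sum_nc_{\zeta,n}(M_k)(\zeta\xi-\zeta)^n$$
converges $p$-adically, uniformly in $k$, because its coefficients are algebraic integers. Therefore $J_{M_k}(z)\to J_M(z)$.

For all these $k$ we have $\theta_\kappa^k=\zeta^{Q(\kappa)}$. Lemma 6 thus gives
$$\sum_\kappa m_\kappa\big(1-\zeta^{Q(\kappa)}\big)d_\kappa(q)=0\qquad\text{at }q=\zeta\xi.$$
The left side is a Laurent polynomial that does not depend on $p$. It has infinitely many zeros, so it vanishes identically. Put $q=1$ and take real parts. Every term is nonnegative, so $\zeta^{Q(\kappa)}=1$ whenever $m_\kappa>0$.

The module $V_{(b-1)\rho}$ is a faithful self-dual representation of the adjoint group. Hence every dominant $\kappa\in Y$ occurs for some $s$. The function $Q$ modulo $r$ factors through $Y/rY$, and every class has a dominant representative. So $r$ divides $Q$ on all of $Y$, and therefore it divides
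$$Q(\kappa+\eta)-Q(\kappa)-Q(\eta)=(\kappa,\eta)\qquad(\kappa,\eta\in Y).$$

A short root has $(\alpha,\alpha)=2$, so $r\le2$. If $r=2$, all inner products of simple roots are even. This excludes $G_2$, where the two simple roots have product $-3$. It also excludes every type with two adjacent short simple roots, whose product is $-1$. Only $A_1$ and $B_\ell$ remain. ∎

## 5. Proof of Theorem C

Now $\mathfrak g=\mathfrak{sl}_2=\mathfrak{so}_3$. The ring $\widehat{\mathbb Z[q]}$ is a domain. If a monic polynomial $f$ divides some $(q)_k$, then $\widehat{\mathbb Z[q]}/(f)=\mathbb Z[q]/(f)$. So divisibility by $f$ can be tested on Taylor expansions at the roots of $f$, and one root in each Galois orbit suffices.

### Part 1

Let $x\in\mathcal F_m$. By Habiro's divisibility theorem, $J(x)$ vanishes at the sixth roots of unity. By [KS] it vanishes to order at least $n$ at $q=1$. By Theorem A it vanishes to order at least $n$ at $q=-1$. Hence $D_n$ divides it.

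### Examples needed for part 2

**Lemma 7.** *For every $R\ge1$ there is a homology sphere $M$ with $J_M\equiv q^6\pmod{q^R-1}$.*

*Proof.* Write $4R-1$ as a sum of four squares. Multiplication by the corresponding quaternion is an integer matrix $A_0$ with $A_0^TA_0\equiv-I_4$ and $\det A_0\equiv1$ modulo $4R$. Choose $A\in SL_4(\mathbb Z)$ congruent to $A_0$.

Start with the $(-1)$-framed four-component unlink. By framing changes and full twists in multiples of $4R$, change its linking matrix to $A^TA$. This matrix is unimodular and positive definite, so surgery gives a homology sphere $M$.

Let $r\ge3$ divide $R$, and put $q^{1/4}=e^{2\pi i/4r}$. The classical Gauss sum gives
$$\langle U_1\rangle=\frac{-2q^{-3/4}(1+i)\sqrt{4r}}{q^{1/2}-q^{-1/2}},$$
and $\langle U_{-1}\rangle$ is its complex conjugate. By (F2) and (F3),
$$J_M(q)=\langle U_{-1}\rangle^4/\langle U_1\rangle^4=q^6.$$
At $q=\pm1$, both $J_M$ and $q^6$ equal $1$. ∎

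We also use surgery on the Borromean rings with coefficients $-1/a,-1/b,-1/c$. Habiro's formula [Ha, §14], with the twist coefficients in Masbaum's form [Ma, §3], is
$$J_{M(a,b,c)}=\sum_{t\ge0}q^tB_t\,w_{a,t}w_{b,t}w_{c,t},\qquad B_t=\frac{(q)_{2t+1}}{(1-q)(q)_t},\tag{6}$$
where
$$w_{k,t}=(q)_t\sum_{j=0}^t\frac{(-1)^jq^{j(j-1)/2+kj(j+1)}(1-q^{2j+1})}{(q)_{t-j}(q)_{t+j+1}}\in\mathbb Z[q^{\pm1}].$$
In particular, $w_{1,t}=1$ and $w_{-1,t}=(-1)^tq^{-t(t+3)/2}$.

At $q=e^h$ we have $qB_1=-6h+O(h^2)$, and $B_t=O(h^2)$ for $t\ge2$. At $q=-e^h$ we have $qB_1=2h+O(h^2)$, $\ q^2B_2=-8h+O(h^2)$, and $B_t=O(h^2)$ for $t\ge3$. Also $w_{k,1}(\pm1)=w_{k,2}(-1)=k$. Therefore
$$J_{M(a,b,c)}(\pm e^h)=1-6abc\,h+O(h^2).\tag{7}$$

### Part 2

**Case 1: $z^6\ne1$.** Take $M$ from Lemma 7 with $z^R=1$. Then $x=(M-S^3)^{\#m}$ lies in $\mathcal F_m$, and $J(x)(z)=(z^6-1)^m\ne0$.

**Case 2: $z=\pm1$, characteristic not $3$.** Let $\Sigma=M(1,1,1)$ be the Poincaré sphere. Proper sublinks of the Borromean rings are trivial, so $\Sigma-S^3\in\mathcal F_3$. By (7), $u=(J_\Sigma-1)/(q^6-1)$ satisfies $u(\pm1)=-1$. For $x=(\Sigma-S^3)^{\#n}\in\mathcal F_{3n}$ we get
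$$J(x)/D_n=u^n(1+q^2+q^4)^{n-1}.$$
Its value at $z$ is $\pm3^{n-1}\ne0$.

**Case 3: $z=1$, characteristic $3$.** Obtain $\Gamma$ from $\Theta$ by replacing a vertex with a triangle $n-1$ times. We have $W_{\mathfrak{sl}_2}(\Theta)=12h$, and each replacement multiplies the weight by $\pm2h$. Since $D_n(e^h)=6\cdot2^{n-1}h^n+\cdots$, the value of $J(x_\Gamma)/D_n$ at $1$ is $\pm2\ne0$.

**Case 4: $z$ has order $3$ or $6$.** The characteristic does not divide this order. Let $\zeta\in\mathbb C$ have the same order, and map $\mathbb Z[\zeta]$ to the field by $\zeta\mapsto z$. We may assume $m\ge2$. It suffices to find $x\in\mathcal F_m$ for which
$$\psi(x)=\frac{J(x)}{q^6-1}\Big|_{q=\zeta}=\frac\zeta6\,J(x)'(\zeta)\in\mathbb Z[\zeta]$$
has nonzero image.

The manifolds $M_k=M(1,-1,k)$ are the $-1/k$ surgeries on the figure-eight knot. Formula (6) becomes $J_{M_k}=\sum_t\sum_{j\le t}\gamma_{t,j}\,q^{kj(j+1)}$, where
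$$\gamma_{t,j}=(-1)^{t+j}q^{(j(j-1)-t(t+1))/2}\,\frac{1-q^{2j+1}}{1-q}\binom{2t+1}{t-j}_q.$$
The polynomial $B_t$ vanishes to order at least two at $\zeta$ for $t\ge4$ (order $3$), or for $t\ge9$ (order $6$). Discard these $t$, and put $\gamma_j=\sum_t\gamma_{t,j}$.

Modulo $6$, the number $j(j+1)$ is $2$ if $j\equiv1\pmod3$, and is $0$ otherwise. Hence
$$\zeta J_{M_k}'(\zeta)=\alpha_0+\beta_0k+\zeta^{2k}(\alpha+\beta k)$$
for some constants $\alpha_0,\beta_0$, where
$$\alpha=\sum_{j\equiv1\,(3)}\zeta\gamma_j'(\zeta),\qquad\beta=\sum_{j\equiv1\,(3)}j(j+1)\gamma_j(\zeta).$$

*Order $3$.* Only $j=1$ occurs, and
$$\gamma_1=(1+q+q^2)\Big(q^{-1}-q^{-3}\tbinom51_q+q^{-6}\tbinom72_q\Big).$$
The second factor equals $2\zeta^{-1}$ at $\zeta$. Thus $\beta=0$ and $\alpha=2(\zeta-\zeta^{-1})$. It follows that
$$\psi(\nabla^mM_0)=\tfrac13(\zeta-\zeta^{-1})(\zeta^2-1)^m,$$
which is a unit of $\mathbb Z[\zeta,1/3]$.

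*Order $6$.* The $q$-Lucas rule says that $\binom{6a+b}{6c+d}_\zeta=\binom ac\binom bd_\zeta$ for $0\le b,d<6$. It gives the following values of $\gamma_{t,j}(\zeta)$.

| $t$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | sum |
|---|---|---|---|---|---|---|---|---|---|
| $j=1$ | 2 | −2 | 0 | 2 | 2 | 0 | −4 | 4 | 4 |
| $j=4$ | | | | −2 | −2 | 0 | 2 | −2 | −4 |
| $j=7$ | | | | | | | 2 | −2 | 0 |

Thus $\beta=2\cdot4-20\cdot4=-72$, and
$$\psi(\nabla^mM_1)-\zeta^2\psi(\nabla^mM_0)=-12\zeta^2(\zeta^2-1)^m.$$
This is a unit of $\mathbb Z[\zeta,1/6]$. So one of the two values of $\psi$ has nonzero image. By (1), this proves part 2.

### Part 3

By part 2, the quotients $J(x)/D_n$ lie in no common maximal ideal of $\mathbb Z[1/3][q]/((q)_k)$. They therefore generate the unit ideal. Hence $J(\mathcal F_m)$ generates exactly the ideal $(D_n)$ in this ring.

### Part 4

The listed coefficients are of finite type, by [KS], Theorem A and Habiro's divisibility theorem.

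Conversely, let $\zeta\ne\pm1$, and suppose that $c_{\zeta,k}$ vanishes on $\mathcal F_m$. Choose $R>6$ with $\zeta^R=1$. By Lemma 7 there is $M$ with $J_M=q^6+(q^R-1)g$, where $g\in\widehat{\mathbb Z[q]}$. Then
$$\zeta J_M'(\zeta)=6\zeta^6+Rg(\zeta)\ne0,$$
because $6/R$ is not an algebraic integer. So $J_M-\zeta^6$ has a simple zero at $\zeta$.

Since $J$ is multiplicative under connected sum, $J(\mathcal F_m)$ is stable under multiplication by $J_M$. For $x\in\mathcal F_m$ and every $i\ge0$, the coefficient of $(q-\zeta)^k$ in $(J_M-\zeta^6)^iJ(x)$ is therefore zero. Taking $i=k,k-1,\dots,0$ shows that $J(x)$ vanishes at $\zeta$ to order greater than $k$. By part 2, so does $D_n$. This forces $k=0$ and $\zeta^6=1$. ∎

## 6. Low degrees for $\mathfrak{sl}_2$

Let $\lambda=\lambda_1/6$ be the Casson invariant.

**Degree one.** Both $\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$ give $\Theta$ the weight $12h$. So Theorem A gives $c_{-1,1}=-6\lambda$. This corrects a remark in §12.3 of the arXiv version of [Ha], which reports that computations show these two invariants to be linearly independent. Formula (7), derived without Theorem A, confirms the proportionality on every $M(a,b,c)$.

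**Degree two.** Write $J_M(\pm e^h)=1+6\lambda h+b_\pm h^2+\cdots$. The logarithm of $Z^{\rm LMO}$ is a series of connected graphs, and in degree two these are spanned by the tetrahedron. Its $\mathfrak{osp}(1|2)$ weight is three times its $\mathfrak{sl}_2$ weight, since the adjoint Casimir eigenvalues are $12$ and $4$. Hence
$$b_-=3b_+-36\lambda^2.\tag{8}$$
As a check, for the Poincaré sphere (6) gives $b_+=-18+60=42$ and $b_-=6-60-48+192=90$. These values satisfy (8).

**The exceptional point.** Let $x\in\mathcal F_4$ and $u=J(x)/D_2$. Then $b_\pm(x)=12u(\pm1)$, so (8) gives $u(-1)\equiv0\pmod3$. Thus the exception in part 2 of Theorem C cannot be removed. I do not determine the ideal generated by $J(\mathcal F_m)$ at this one maximal ideal $(3,q+1)$.
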